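\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\II}{{\rm II}}
\newcommand{\III}{{\rm III}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cd}{\!\cdot\!}

\begin{document}

\begin{center}
{\LARGE\bf Relations Between Polarized Cross Sections}\\[2mm]
{\LARGE\bf Beyond Single Boson Exchange}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent
{\bf Abstract:}
The twist--2 and twist--3 integral relations between polarized structure
functions are extended to the lepton--nucleon cross section itself. Within
the operator expansion they hold to all orders in the strong and the
electroweak couplings and are exact in the nucleon mass. One relation is
obtained for each twist. For single boson exchange these split into the
Wandzura--Wilczek, Bl\"umlein--Kochelev and Bl\"umlein--Tkabladze relations.
In general they contain derivatives with respect to $y$. The twist--2 term of
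this kind due to two--photon exchange and bremsstrahlung interference is
calculated at $O(\alpha)$. It violates the Wandzura--Wilczek relation and
gives a non--zero first moment to the twist--2 part of the measured $g_2$.
\end{quotation}

\section{Introduction}

Polarized deep inelastic scattering is usually analyzed in terms of a hadronic
tensor. For conserved currents its spin dependent part reads, in the
conventions of Ref.~\cite{B},
\begin{align}
W_{\mu\nu} ={}& i\ep_{\mu\nu\lambda\sigma}\frac{q^\lambda}{P\cd q}
\left[S^\sigma (g_1+g_2)-\frac{S\cd q}{P\cd q}P^\sigma g_2\right]
+\left[\frac{\hat P_\mu\hat S_\nu+\hat S_\mu\hat P_\nu}{2}
-\frac{S\cd q}{P\cd q}\hat P_\mu\hat P_\nu\right]\frac{g_3}{P\cd q}
\nonumber\\
&+\frac{S\cd q}{(P\cd q)^2}\hat P_\mu\hat P_\nu\, g_4
+\left(-g_{\mu\nu}+\frac{q_\mu q_\nu}{q^2}\right)\frac{S\cd q}{P\cd q}\,g_5~.
\label{W}
\end{align}
Here $P^2=-S^2=M^2$, and a hat denotes the projection orthogonal to $q$. The
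contributions of a given twist to the $g_i$ are not independent. With
$x=Q^2/(2P\cd q)$ and $\rho=4M^2x^2/Q^2$, the twist--2 parts obey the relations
of Wandzura and Wilczek~\cite{WW} and of Bl\"umlein and Kochelev~\cite{BK},
\begin{equation}
g_1^\II+g_2^\II=\int_x^{x_0}\frac{dz}{z}\,g_1^\II(z)~,\qquad
g_3^\II=2x\int_x^{x_0}\frac{dz}{z^2}\,g_4^\II(z)~.
\label{old2}
\end{equation}
The twist--3 parts obey those of Bl\"umlein and Tkabladze~\cite{BT},
\begin{align}
g_1^\III&=\rho\left[g_2^\III-2\int_x^{x_0}\frac{dz}{z}\,g_2^\III(z)\right],
\label{bt1}\\
\rho\, g_3^\III&=(1+\rho)\,g_4^\III+3\int_x^{x_0}\frac{dz}{z}\,g_4^\III(z)~,
\label{bt2}\\
2x\,g_5^\III&=-\int_x^{x_0}\frac{dz}{z}\,g_4^\III(z)~.
\label{bt3}
\end{align}
The upper limit $x_0$ is a value above which the contribution considered
vanishes. Order by order in $M^2/Q^2$ one has $x_0=1$.

These five relations were established including the target mass corrections in
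lowest order in $\alpha_s$~\cite{B,BT}, see also~\cite{PR}. The
Wandzura--Wilczek relation is known to survive QCD corrections, including the
heavy flavor terms~\cite{BRN}. The connection between the twist decomposition
and the representations of the Lorentz group goes back to Refs.~\cite{NA}. A
sixth relation, $g_4=2xg_5$~\cite{DIC}, holds only for $M=0$ and in lowest
order.

All this presupposes that a single boson is exchanged, which is not true of the
measured cross section. Radiation from the lepton line can still be expressed
through $W_{\mu\nu}$~\cite{LEP}. The exchange of several bosons, and the
interference of leptonic and hadronic radiation, cannot. There are then no
structure functions to which Eqs.~(\ref{old2})--(\ref{bt3}) could refer.

In this paper we derive the relations which take their place,
Eqs.~(\ref{main2}) and (\ref{main3}). The closest earlier results known to us
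concern single photon exchange at leading power in $M$. The Wandzura--Wilczek
part of a transverse spin asymmetry in semi--inclusive scattering was written
as a derivative of the hard function in Ref.~\cite{BHKL}, and the Lorentz
invariance of twist--3 cross sections was studied in Ref.~\cite{KKMPS}.

Consider $\ell(k)+N(P,S)\to\ell'(k')+X$, summed over all unobserved states
including photons, at fixed charge and helicity of the incoming lepton. The
lepton mass is neglected in the kinematics. We use leptonic variables,
\begin{equation}
q=k-k',\quad K=k+k',\quad \nu=P\cd q,\quad \eta=P\cd K,\quad
w=\frac{\eta}{\nu}=\frac{2-y}{y}~,
\end{equation}
so that $K^2=-q^2=Q^2$ and $K\cd q=0$. The physical region has $w^2>1+\rho$.
Let $\Sigma$ be the part of the invariant $(k\cd P)\,k'^0\,d\sigma/d^3k'$ which
is odd in $S$. It is linear in $S$, and its general form is
\begin{equation}
\Sigma=\frac{S\cd K}{\nu}\,(G_1+G_2)-w\,\frac{S\cd q}{\nu}\,G_2
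+\frac{\ep_{\mu\lambda\sigma\tau}S^\mu P^\lambda q^\sigma K^\tau}{\nu^2}\,G_N~.
\label{G}
\end{equation}
The functions $G_i(x,w,Q^2)$ are measured with the three orientations of the
target spin. We normalize $\Sigma$ by a factor independent of $P$ and $S$ such
that single photon exchange gives $G_{1,2}=g_{1,2}$ and $G_N=0$. Thus $G_{1,2}$
are what one obtains by analyzing the data with the Born formula. In general
they depend on $w$.

\section{Twist Decomposition}

At fixed $k$ and $k'$ the quantity $\Sigma$ is a forward nucleon matrix element
of an operator which contains neither $P$ nor $S$. Our only dynamical input is
that this operator can be expanded into gauge invariant operators of definite
twist, with coefficient functions independent of the target state. For single
boson exchange this is the light--cone expansion used in~\cite{B,BT}. It
carries over to all corrections on the lepton line, since these convolute
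$W_{\mu\nu}$ with a kernel independent of $P$ and $S$. For the exchange of
several bosons it is the statement of collinear factorization in QCD and
QED~\cite{QS,LMQS}, which we use and do not prove. The values of the
coefficient functions never enter. The results therefore hold in every order of
the couplings, and for any masses of the quarks and bosons in the hard process.

The operators are generated by light--ray operators~\cite{BB}. Typical
representatives of twist 2 and 3 are
\begin{align}
O^\II(n)&=\bar\psi(c_1n)\,n\cd\gamma\,\gamma_5\,\psi(c_2n)~,\nonumber\\
O^\III(n,e)&=\bar\psi(c_1n)\,n\cd\gamma\;e^\mu n^\lambda
F_{\mu\lambda}(c_2n)\,\psi(c_3n)~,
\end{align}
with $n^2=e\cd n=0$ and Wilson lines understood. Further operators contain
$\gamma_5$, the dual field strength, or gluon, photon and lepton fields. The
transversity operator appears only together with a quark mass and is counted as
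twist 3. The Taylor coefficients in the $c_i$ are the traceless local
operators, contracted with $n$ and $e$. These contractions determine the
traceless tensors completely, so that all target mass corrections are retained.

The contributions $\Sigma^\II$ and $\Sigma^\III$ are linear superpositions of
the matrix elements of such operators, with weights independent of $P$ and $S$.
We need only the following properties. $O^\II$ is a Lorentz covariant function
of $n$. $O^\III$ is a covariant function of $n$ and $e$, linear in $e$ and
unchanged under $e\to e+cn$.

In the nucleon rest frame the matrix elements are invariant under rotations
about $\vec n$. For $O^\II$ the only invariant linear in $S$ is
$\vec S\cd\vec n$. For $O^\III$ there are two, $\vec S_\perp\cd\vec e_\perp$ and
$(\vec S_\perp\times\vec e_\perp)\cd\vec n$. The coefficients can depend only on
$n\cd P$. Hence the spin dependent matrix elements have the form $S^\mu X_\mu$,
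where $X_\mu$ is a sum of terms
\begin{equation}
X_\mu^\II=n_\mu\,\chi(n\cd P)~,\qquad
X_\mu^\III=f_{\mu\lambda}P^\lambda\,\chi(n\cd P)~.
\label{waves}
\end{equation}
Here $\chi$ is some function, and $f_{\mu\lambda}$ is
$e_\mu n_\lambda-n_\mu e_\lambda$ or its dual. In both cases
$f_{\mu\lambda}n^\lambda=0$. Neither parity nor time reversal has been used.

Let $\partial_\mu=\partial/\partial P^\mu$. The first field in (\ref{waves}) is
a gradient. For the second, $P\cd X^\III=0$ and
$\partial\cd X^\III=f^\mu{}_\mu\,\chi+n^\mu f_{\mu\lambda}P^\lambda\chi'=0$.
Therefore
\begin{align}
\ep^{\mu\lambda\sigma\tau}P_\lambda\,\partial_\sigma X^\II_\tau&=0~,
\label{curl}\\
M^2\,\partial\cd X^\III-(P\cd\partial+2)\,(P\cd X^\III)&=0~.
\label{div}
\end{align}
These equations are linear and contain neither $n$, $e$ nor $\chi$. They thus
hold for every superposition, and in particular for
$\Sigma^{\II,\III}=S\cd X^{\II,\III}$.

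At $P^2=M^2$ the left sides do not change if $P_\mu\phi$ or $(P^2-M^2)Y_\mu$ is
added to $X_\mu$, for arbitrary $\phi$ and $Y_\mu$, as insertion shows. They
involve only the cross section at the physical mass, and they are the curl and
the divergence on the mass shell. {\it The twist--2 part of the cross section
is free of curl, and the twist--3 part is free of divergence.}

The operator structure implies no further relations. To see this, consider all
functions $S\cd X(P)$ on the mass shell with polynomial $X$. They decompose into
finite--dimensional irreducible representations $(j_1,j_2)$ of the Lorentz
group. Evaluation in the rest frame shows that a representation occurs at most
as often as it contains spin 1. This leaves $(j,j)$ with $j\ge\frac12$, and
$(j+1,j)$ and $(j,j+1)$ with $j\ge0$, each at most once. For
$\chi=(n\cd P)^m$, $m\geq 0$, the fields $X^\II$ span the first series and the
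fields $X^\III$ the other two.

Inserting such an $X^\II$ into the left side of (\ref{div}) gives
$-(m+3)(n\cd P)^{m+1}$. Inserting $X^\III$, with
$f_{\mu\lambda}=e_\mu n_\lambda-n_\mu e_\lambda$, into that of (\ref{curl})
gives $(m+2)(n\cd P)^m\ep^{\mu\lambda\sigma\tau}P_\lambda n_\sigma e_\tau$, and
the dual tensor is of the same form with another $e$. Neither expression
vanishes. Every polynomial solution of (\ref{curl}) is thus a sum of twist--2
terms, and every one of (\ref{div}) a sum of twist--3 terms. An additional
relation, such as that of Dicus, can only come from special values of the
coefficient functions or matrix elements.

Beyond single boson exchange the coefficient functions are not polynomial in
the parton momentum, and it is useful to have $\Sigma^\II$ explicitly. Let
$H_i(p)$ be the subtracted hard part of $\Sigma$ for a massless parton $i$, and
$\Delta f_i$ its helicity density, with $\Delta f_i(1)=0$. In the nucleon rest
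frame
\begin{equation}
\Sigma^\II=\sum_i\int_0^1\frac{d\xi}{\xi}
\left[3\Delta f_i(\xi)-\xi\Delta f_i'(\xi)
+2\int_\xi^1\frac{dz}{z}\Delta f_i(z)\right]
\int\frac{d\Omega_p}{4\pi}\,\cos\theta\;H_i(p)~,
\label{shell}
\end{equation}
where $p^2=0$, $p^0=M\xi/2$, and $\theta$ is the angle between $\vec p$ and
$\vec S$. This representation is familiar from the covariant parton
model~\cite{CPM,BK}. Since $\cos\theta=-S\cd p/P\cd p$, it is a superposition of
the fields $X^\II$ with $n=p$.

To verify (\ref{shell}) take $H=(n\cd p)^N$. By covariance the result is a
multiple of $(S\cd n)(n\cd P)^{N-1}$. For $\vec n$ opposite to $\vec S$ the
angular integral gives $\int_0^1dt\,(2t-1)t^N=N/[(N+1)(N+2)]$. The $\xi$
integral gives the inverse of this number times
$\int_0^1d\xi\,\xi^{N-1}\Delta f$, which is the correct reduced matrix element.
So (\ref{shell}) agrees with the local expansion for all polynomials $H$. As $p$
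stays in a compact set, it is the only extension which is continuous in $H$.

Since $H$ vanishes for $2p\cd q<Q^2$, Eq.~(\ref{shell}) has
$x_0=Q^2/(Q^2-M^2)$ for $Q^2>M^2$. For $M\to0$ and longitudinal spin one has
$S\to P$ and $p\to\xi tP$, and it reduces to the collinear formula
\begin{equation}
w\,G_1^\II=\sum_i\int_0^1\frac{d\xi}{\xi}\,\Delta f_i(\xi)\,H_i(\xi P)~.
\label{coll}
\end{equation}

\section{Twist--2 Relations}

According to (\ref{G}) we may choose
\begin{equation}
X_\mu=A\,q_\mu+B\,K_\mu
+\frac{G_N}{\nu^2}\,\ep_{\mu\lambda\sigma\tau}P^\lambda q^\sigma K^\tau,\qquad
A=-\frac{wG_2}{\nu}~,\quad B=\frac{G_1+G_2}{\nu}~,
\label{X}
\end{equation}
with coefficients which at fixed $Q^2$ are functions of $\nu$ and $\eta$.

The rotations which leave $k$ and $k'$ fixed move $P$ on a closed curve with
tangent $\ep_{\mu\lambda\sigma\tau}P^\lambda q^\sigma K^\tau$. The terms $A$ and
$B$ do not contribute to the line integral of $X$ along this curve, and the last
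term gives a constant integrand proportional to $G_N$. The integral of a
gradient vanishes, and hence
\begin{equation}
G_N^\II=0~.
\label{GN}
\end{equation}
The normal single spin asymmetry, which multi--photon exchange
generates~\cite{SSA}, thus contains no term of Wandzura--Wilczek type in any
order, even with the target mass corrections included.

Eq.~(\ref{curl}) now reads $\partial B/\partial\nu=\partial A/\partial\eta$. In
terms of $x$ and $w$,
\begin{equation}
\nu\frac{\partial}{\partial\nu}=-x\partial_x-w\partial_w~,\qquad
\nu\frac{\partial}{\partial\eta}=\partial_w~,
\label{der}
\end{equation}
and the condition becomes
$(1+x\partial_x+w\partial_w)(G_1+G_2)=\partial_w(wG_2)$, that is
\begin{equation}
x\partial_x\,(G_1^\II+G_2^\II)=-\partial_w\,(w\,G_1^\II)~.
\label{diff2}
\end{equation}
Integration gives the twist--2 relation\footnote{The differential forms
(\ref{diff2}) and (\ref{diff3}) hold in the whole physical region. The integral
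forms require that the path of integration lies in it,
$w^2>1+4M^2x_0^2/Q^2$.}
\begin{equation}
\boxed{\;G_1^\II(x,w)+G_2^\II(x,w)=(1+w\partial_w)
\int_x^{x_0}\frac{dz}{z}\,G_1^\II(z,w)\;}
\label{main2}
\end{equation}
with $w\partial_w=-\frac12y(2-y)\,\partial/\partial y$ at fixed $x$ and $Q^2$.
All radiative effects are absorbed into one additional term, and the nucleon
mass does not appear.\footnote{Eq.~(\ref{main2}) states that
$\Sigma^\II=S\cd\partial\,\Phi$ with $\Phi=w\int_x^{x_0}dz\,G_1^\II/z$. For
$M\to0$, Eq.~(\ref{coll}) gives $\Phi=\int d\xi\,g_T(\xi)H(\xi P)/\xi$ with
$g_T(\xi)=\int_\xi^1dz\,\Delta f(z)/z$. The transverse cross section is then
$\int d\xi\,g_T(\xi)\,S\cd\partial H/\partial p$, the form found for single
photon exchange in Eq.~(26) of~\cite{BHKL}.}
For the moments one obtains, if they exist,
\begin{equation}
\int_0^{x_0}dx\,x^N\left[N\,G_1^\II+(N+1)\,G_2^\II\right]
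=w\partial_w\int_0^{x_0}dx\,x^N\,G_1^\II~.
\label{mom}
\end{equation}

Let us return to single boson exchange. The antisymmetric part of (\ref{W})
gives $G_{1,2}=g_{1,2}$, independent of $w$, and (\ref{main2}) is the
Wandzura--Wilczek relation. The symmetric part is contracted with
$K^\mu K^\nu-q^\mu q^\nu-Q^2g^{\mu\nu}$. Up to a common factor depending on
$Q^2$ and the couplings, it gives
\begin{equation}
G_1+G_2=\frac{w\,g_3}{2x}~,\qquad
w\,G_1=\frac{w^2g_4+Y}{2x}~,\qquad
Y=\rho\,g_3-(1+\rho)\,g_4+4x\,g_5~.
\label{born}
\end{equation}
The two parts contain different powers of $w$ and obey (\ref{main2})
separately. For (\ref{born}) the term $Y$ drops out, and the second relation in
(\ref{old2}) results.

\section{Twist--3 Relations}

The last term in (\ref{X}) is orthogonal to $P$ and free of divergence, so that
$G_N^\III$ is not restricted. For the other two terms
\begin{equation}
P\cd X=w\,G_1~,\qquad
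\partial\cd X=Q^2\left(\frac{\partial B}{\partial\eta}
-\frac{\partial A}{\partial\nu}\right).
\end{equation}
On functions of $x$ and $w$ one has $P\cd\partial=-x\partial_x$. With
(\ref{der}) and $M^2Q^2/\nu^2=\rho$, Eq.~(\ref{div}) becomes
\begin{equation}
(2-x\partial_x)\,(wG_1^\III)=\rho\left[\partial_w(G_1^\III+G_2^\III)
-(1+x\partial_x+w\partial_w)\,(wG_2^\III)\right].
\label{diff3}
\end{equation}
The left side equals $-\rho\,w\,x\partial_x(G_1^\III/\rho)$. Integration gives
the twist--3 relation
\begin{equation}
\boxed{\;G_1^\III=\rho\left\{G_2^\III-\int_x^{x_0}\frac{dz}{z}
\left[(2+w\partial_w)\,G_2^\III
-\frac1w\,\partial_w\,(G_1^\III+G_2^\III)\right]\right\}}
\label{main3}
\end{equation}
where the integrand is taken at $(z,w)$.

This one equation contains all three relations (\ref{bt1})--(\ref{bt3}). If
$G_{1,2}$ do not depend on $w$ it is Eq.~(\ref{bt1}). Inserting (\ref{born})
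into (\ref{diff3}), the coefficients of $w^2$ and $w^0$ give
\begin{align}
(3-x\partial_x)\,g_4&=-x\partial_x\left[\rho\,(g_3-g_4)\right],\label{c2}\\
3Y-(1+\rho)\,x\partial_xY&=\rho\,g_3~.\label{c0}
\end{align}
Put $h=\int_x^{x_0}dz\,g_4/z$. Eq.~(\ref{c2}) integrates to
$\rho g_3=(1+\rho)g_4+3h$, which is (\ref{bt2}). This shows that $h$ solves the
first order equation (\ref{c0}). Both $h$ and $Y$ vanish above $x_0$, so $Y=h$.
On the other hand $Y=3h+4xg_5$ by (\ref{born}) and (\ref{bt2}). Hence
$2xg_5=-h$, which is (\ref{bt3}).

Experimentally the derivative $\partial_w$ requires data at more than one beam
energy. From these one may form
\begin{equation}
G_1+G_2-(1+w\partial_w)\int_x^{x_0}\frac{dz}{z}\,G_1
\qquad{\rm or}\qquad
\int_0^{x_0}dx\,x^2\left[2G_1+3G_2-w\partial_wG_1\right].
\label{test}
\end{equation}
Both combinations are free of twist 2 in all orders, without any model for the
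exchange of several bosons. The second generalizes the moment $d_2$. Up to terms
suppressed by $1/Q^2$ the first equals $G_2^\III$, and (\ref{main3}) then fixes
the twist--3 part of $G_1$. Contributions of twist 4 and higher are not removed
by (\ref{test}). They enter $G_1$ at the same power of $1/Q^2$ as $G_1^\III$.

\section{Lepton--Quark Interference}

We finally show that the new term in (\ref{main2}) is present for the
corrections which cannot be expressed through $W_{\mu\nu}$. We consider photon
exchange, $M=0$ and lowest order in $\alpha_s$, and calculate the correction of
relative order $\alpha\kappa$, where $\kappa=-e_\ell e_q$ is given by the lepton
and quark charges. It is odd in $e_\ell$ and can be isolated by comparing
$\ell^-$ and $\ell^+$ beams. For a longitudinal target it is contained in the
parton model calculations~\cite{AIS}. We rederive it in a form which can be
differentiated, and then obtain the transverse case from (\ref{main2}).

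Let $p$, $p'$ and $l$ be the momenta of the incoming quark, the outgoing quark
and the photon. We use units $2p\cd q=1$ and write
\begin{equation}
z=Q^2,\quad \bar z=1-z,\quad a=2p\cd k=\frac1y,\quad b=2p\cd k'=a-1,\quad
L=\ln\frac ab~,
\end{equation}
so that $a+b=a^2-b^2=w$. The Born cross sections for equal and opposite lepton
and quark helicities are normalized to $a^2\delta(\bar z)$ and
$b^2\delta(\bar z)$. Then $H_q$ is $e_q^2/2$ times the difference of the two
cross sections.

For equal helicities the squared amplitude for real emission follows from its
Born value $(2k\cd p)^2/Q^4$ by the replacement~\cite{BER}
\begin{equation}
\frac{(2k\cd p)^2}{Q^4}\to
-4\pi\alpha\,J^2\;\frac{(2k\cd p)^2+(2k'\cd p')^2}{4Q^2\,p\cd p'}~,\quad
J=e_\ell\Big(\frac{k'}{k'\cd l}-\frac{k}{k\cd l}\Big)
+e_q\Big(\frac{p'}{p'\cd l}-\frac{p}{p\cd l}\Big).
\end{equation}
For opposite helicities $k$ and $-k'$ are interchanged in the numerator.

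Let $v=2p\cd l$ and $\bar v=1-v=2p\cd p'$, and let $\langle\;\rangle$ be the
average over the azimuth $\varphi$ of the photon about the axis of $p$ and $q$.
The phase space is $\int_0^1dv\,\langle\;\rangle/(16\pi^2)$, and
\begin{align}
D&=2k\cd l=a\bar z\bar v+bzv-2\sqrt{abz\bar zv\bar v}\,\cos\varphi~,&
2k\cd p'&=a-z-D~,\nonumber\\
D'&=2k'\cd l=b\bar z\bar v+azv-2\sqrt{abz\bar zv\bar v}\,\cos\varphi~,&
2k'\cd p'&=b+z-D'=a-v-D~.
\end{align}
With $2p'\cd l=\bar z$, the interference term of $-J^2$ is $2\kappa E$, where
\begin{equation}
E=\frac{2}{v\bar z}\left(\frac{\sigma'}{D'}-\frac{\sigma}{D}\right),\qquad
\sigma=(a-z)v-a\bar z~,\quad \sigma'=(b+z)v-b\bar z~.
\end{equation}
Since $\langle1/D\rangle=1/|\sigma|$ and $\langle1/D'\rangle=1/|\sigma'|$, the
correction for equal helicities is $\kappa\frac{\alpha}{2\pi}I(a,b)/\bar z$,
with $I=\int_0^1dv\,U/(v\bar v)$ and
\begin{align}
U={}&[a^2+(b+z)^2]\,{\rm sgn}\,\sigma'-[a^2+(a-v)^2]\,{\rm sgn}\,\sigma
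\nonumber\\
&+\sigma'\,[\langle D'\rangle-2(b+z)]-\sigma\,[\langle D\rangle-2(a-v)]~.
\end{align}
The signs change at $v_1=b\bar z/(b+z)$ and $v_0=a\bar z/(a-z)$. Where both are
positive, $U=2[(b+z)^2-a^2]\,\bar v+2\bar z(1+wz)\,v\bar v$. The full $U$
vanishes at $v=0$ and $v=1$, so there is no collinear singularity, and
\begin{equation}
I(a,b)=2\bar z(1+wz)-2v_0-2[a^2+(b+z)^2]\ln\frac{v_1}{\bar v_1}
+4a^2\ln v_0-2(a^2+b^2)\ln\bar v_0~.
\end{equation}
Under $k\leftrightarrow-k'$ one has $(a,b)\to(-b,-a)$, $w\to-w$,
$v_0\leftrightarrow v_1$ and $E\to-E$. For opposite helicities $I(a,b)$ is thus
replaced by $-I(-b,-a)$, and the helicity difference is given by
\begin{align}
I(a,b)+I(-b,-a)={}&2w\left[(1+2z)L+\ln\frac{b+z}{a-z}\right]\nonumber\\
&+2z\bar z\left[\frac{1-2z}{(a-z)(b+z)}+2\ln\frac{\bar z}{z}\right].
\label{real}
\end{align}

The soft region $\bar z<\delta\ll1$ is regulated by a photon mass $\lambda$.
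There $l_\perp^2=v\bar z-\lambda^2$. With $v=re^t$, $\bar z=re^{-t}$ and
$r>\lambda$ one finds
\begin{equation}
dv\,d\bar z\,\langle E\rangle=4\,\frac{dr}{r}\,dt\,
\big[T(t+L/2)-T(t-L/2)\big]~,\qquad
T(t)=\frac{\sinh t}{\sqrt{\sinh^2t+\lambda^2/r^2}}~.
\end{equation}
The bracket is even in $t$ and has the integral $2L$ for every $r$. For
$\lambda\ll\delta$ the upper limit $r=\delta e^t$ may therefore be replaced by
$\delta$. Restoring the units, the relative soft correction is
$\kappa\frac{\alpha}{2\pi}\,4L\ln(\delta^2Q^2/\lambda^2)$.

The box graphs are given in Eqs.~(22)--(25) of Ref.~\cite{BOX}, for $\kappa=1$,
in terms of two functions $\tilde f_{1,3}$ of $\hat s=aQ^2$ and $\hat u=-bQ^2$.
They multiply the amplitudes for equal and opposite helicities by
$1+\tilde f_1-\hat u\tilde f_3/2$ and $1+\tilde f_1+\hat s\tilde f_3/2$. The
relative corrections to the cross sections are
\begin{align}
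\delta_+&=\kappa\frac{\alpha}{2\pi}\left[4L\ln\frac{\lambda^2}{Q^2}
-\frac2a\ln b+\frac{w}{a^2}\,(\ln^2b+\pi^2)\right],\nonumber\\
\delta_-&=\kappa\frac{\alpha}{2\pi}\left[4L\ln\frac{\lambda^2}{Q^2}
-\frac2b\ln a+\frac{w}{b^2}\,\ln^2a\right].
\end{align}
The photon mass cancels against the soft term. Eq.~(\ref{real}) equals $8wL$ at
$z=1$, so that $\ln\delta$ cancels as well. From (\ref{coll}) we obtain
\begin{equation}
G_1^{\rm int}(x,w)=-e_\ell\,\frac{\alpha}{4\pi}\sum_qe_q^3\int_x^1\frac{dz}{z}\,
C(z,w)\,[\Delta q-\Delta\bar q]\Big(\frac xz\Big)~,
\label{G1int}
\end{equation}
with
\begin{align}
C(z,w)={}&\frac{2}{(1-z)_+}\left[(1+2z)L+\ln\frac{b+z}{a-z}\right]
+\frac{2z}{w}\left[\frac{1-2z}{(a-z)(b+z)}+2\ln\frac{1-z}{z}\right]
\nonumber\\
&+\delta(1-z)\left[\pi^2+L-\Big(L+\frac1w\Big)\ln(ab)\right],
\label{C}
\end{align}
where $a=(w+1)/2$ and $b=(w-1)/2$.

Eqs.~(\ref{main2}), (\ref{G1int}) and (\ref{C}) determine the twist--2 part of
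this correction for a transversely polarized target. The Wandzura--Wilczek
relation is violated by $w\partial_w\int_x^1dz\,G_1^{\rm int}/z$.

The first moment can be given in closed form. The first term of (\ref{C})
integrates to $-4L-2{\rm Li}_2(1/a)+2{\rm Li}_2(-1/b)$, and the second to
$2/w-2L$. With ${\rm Li}_2(-1/b)=-{\rm Li}_2(y)-L^2/2$,
\begin{equation}
\int_0^1dz\,C=\pi^2-5L-L^2-4\,{\rm Li}_2(y)+\frac2w
-\Big(L+\frac1w\Big)\ln(ab)~.
\end{equation}
Eq.~(\ref{mom}) for $N=0$ then gives
\begin{align}
\int_0^1dx\;G_2^{{\rm int},\II}&=-e_\ell\,\frac{\alpha}{4\pi}\,R(y)
\sum_qe_q^3\int_0^1dx\,[\Delta q-\Delta\bar q]~,
\label{BCv}\\
R(y)&=\frac{y(2-y)}{1-y}\,(2-\ln y)-(2-y)\ln(1-y)
+\frac{y}{2-y}\left[\ln\frac{1-y}{y^2}-2\right].
\end{align}
For example, $R(1/2)=(7+10\ln2)/3$. The twist--2 part of the measured $G_2$
therefore does not obey the Burkhardt--Cottingham sum rule~\cite{BC}, and the
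deviation is fixed by the valence quark helicities. We have not calculated the
twist--3 contribution at this order.

\section{Summary}

Beyond single boson exchange the polarized cross section is no longer described
by structure functions, but it is still a vector field on the nucleon mass
shell. Within the operator expansion its twist--2 part is free of curl and its
twist--3 part is free of divergence, and no further relations follow from the
operator structure. This gives the relations (\ref{main2}) and (\ref{main3})
between the cross sections for longitudinal and transverse target polarization.
They hold to all orders in the strong and electroweak couplings and are exact in
the nucleon mass. The normal single spin asymmetry has no twist--2 part.

The two twist--2 and the three twist--3 integral relations between
$g_1,\dots,g_5$ are the special case in which the cross section is a polynomial
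of second degree in $w$. The additional term at twist 2 is non--zero already at
$O(\alpha)$, where its part odd in the lepton charge was obtained in closed
form. It would be mistaken for twist 3 in an analysis based on the
Wandzura--Wilczek relation, and it is removed in the combinations (\ref{test}).

\end{document}
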